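\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mean}{\textsc{Mean}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Certify}{\textsc{Certify}}

\title{A Short Proof for Stochastic Multi-armed Bandits\\ in Constant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liau, Price, Song and Yang showed that $O(1)$ words of space suffice to play a stochastic bandit with regret
\[
O\Big(\sum_{i:\Delta_i>0}\frac{1}{\Delta_i}\log\frac{2\Delta_i}{\Delta}\,\log T\Big),
\]
where $\Delta_i$ is the gap of arm $i$ and $\Delta$ is the smallest positive gap. We give a half-page proof, using an algorithm that does nothing but lower a threshold. Like the original proof, it needs the best arm to be unique. A second short argument allows ties and removes the factor $\log(2\Delta_i/\Delta)$. Constant space therefore suffices for the regret bound of UCB, contrary to a conjecture of those authors.
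\end{abstract}

\section{Introduction}

In a stochastic bandit, a player makes $T$ pulls among $K$ arms whose rewards lie in $[0,1]$ and have unknown means $\mu_1,\dots,\mu_K$. Let $\mu_*$ be the largest mean. A pull of arm $i$ loses $\Delta_i=\mu_*-\mu_i$ on average, and the \emph{regret} is the expected total loss. Write $\Delta$ for the smallest positive $\Delta_i$.

The UCB algorithm \citep{ACF02} has regret $O(\sum_{i:\Delta_i>0}\log T/\Delta_i)$, but it keeps statistics for every arm. \citet{LPSY18} showed that constant space costs at most one more logarithmic factor. Their algorithm tracks a leader and a runner-up, follows a precision schedule, eliminates arms against the previous leader, and uses a stopping rule to enter an exploitation phase. Its analysis takes three lemmas, one of them an induction on three statements at once. We show that most of this machinery can be dropped.

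\paragraph{Our techniques.}
We keep one threshold $\theta$, initially $1$, and play each arm in turn until it is clearly below $\theta$. The accuracy at which this happens reveals the distance $\theta-\mu_i$ up to a constant factor. After each pass we lower $\theta$ by a fraction of the \emph{second} smallest distance.

The threshold then approaches the second best mean geometrically from above, so it soon falls below $\mu_*$. From that point the best arm is never clearly below $\theta$, and the algorithm never leaves it. There is no need to remember a good arm, to estimate $\mu_*$, or to decide when to commit. One two-sided inequality drives the whole proof.

\begin{theorem}[\citealp{LPSY18}, Theorem 1.1]\label{thm:main}
There is an algorithm that uses $O(1)$ words of space, is told neither $T$ nor the gaps, and for every $T\ge2$ has regret
\[
O\Big(\sum_{i:\Delta_i>0}\frac{1}{\Delta_i}\log\frac{2\Delta_i}{\Delta}\,\log T\Big).
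\]
\end{theorem}

The original writes $\log(\Delta_i/\Delta)$. This must be read as at least a positive constant, since otherwise the bound vanishes for two arms.

The original proof assumes a unique best arm, and so does the argument above. The statement does not mention this assumption, but the original algorithm needs it. On three arms with constant rewards $1,1,0$ its stopping rule never fires, and it pulls the third arm $\Theta(\log T)$ times in each of $\Theta(\log T)$ rounds.

To cover ties we give a second, independent argument, which proves more. It makes $O(\log T/\log\log T)$ passes, and its tests may err with probability about $1/\log T$. A test of a clearly bad arm $i$ then costs only $O(\log\log T/\Delta_i)$, and the two $\log\log T$ factors cancel.

\begin{theorem}\label{thm:opt}
There is an algorithm that uses $O(1)$ words of space, is told neither $T$ nor the gaps, and for every $T\ge2$ and any number of best arms has regret
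\[
O\Big(\sum_{i:\Delta_i>0}\frac{\log T}{\Delta_i}\Big).
\]
\end{theorem}

This gives Theorem~\ref{thm:main} on all instances, as well as the refined bound in Theorem 1.2 of \citet{LPSY18}. It also refutes their Conjecture 5.4, that constant space forces an extra factor $\log(\Delta_i/\Delta)/\log\log(\Delta_i/\Delta)$.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:simple} and~\ref{sec:improved} give the two arguments for known $T$, and Section~\ref{sec:unknown} removes the knowledge of $T$. The only outside result we use is Hoeffding's inequality.

\section{Related Works}\label{sec:related}

The closest work is \citet{LPSY18}. We take from it the plan of making repeated passes that drop arms early against a single benchmark, the geometric summation that ends Section~\ref{sec:simple}, and the idea of refining the accuracy by more than a constant factor per round. Halving the accuracy and squaring the horizon both come from \citet{AO10}. \citet{AKP22} give an $O(1)$-word algorithm with a growing budget per arm and a running estimate of $\mu_*$. With $\log T$ passes its gap-dependent regret is $O(\sum_i\log^2T/\Delta_i)$. \citet{CK20} and \citet{HLZH26} prove worst-case regret bounds under memory limits. We know of no earlier proof of Theorem~\ref{thm:opt}.

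Sampling until an estimate exceeds a multiple of its error bar is a standard way to obtain relative accuracy \citep{DKLR00,MSA08}. It is also known that bandits become much easier given a level that separates the best mean from the others \citep{BPR13,MHO23}. Our first algorithm uses the former idea to find such a level.

In streaming best-arm identification, \citet{AW20} and \citet{JHTX21} dismiss most arms with cheap tests and reserve long tests for arms that appear to beat the stored one. Our second algorithm borrows this division of labor. They amortize the long tests over the arms already seen, whereas we charge them to the arm whose lucky sample made them necessary.

\section{Preliminary}\label{sec:prelim}

\paragraph{Notations.}
Logarithms are to base $2$, and $f\lesssim g$ means $f\le Cg$ for an absolute constant $C$. As in \citet{LPSY18}, a word has $O(\log(KT))$ bits and a reward fits in $O(1)$ words.

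\subsection{Problem Formulations}

Each pull of arm $i$ returns an independent sample from a fixed distribution on $[0,1]$ with mean $\mu_i$. If $I_t$ is the arm pulled at time $t$, the (pseudo) regret is
\[
\overline{\Psi}_T=\E\sum_{t=1}^T\Delta_{I_t}.
\]
We assume that some gap is positive, as otherwise the regret is zero. All our bounds are then at least $1$, so they absorb additive constants. Our algorithms are written as infinite loops and are cut off after $T$ pulls.

\subsection{Concentration Inequalities}

The procedure $\Mean(i,n)$ pulls arm $i$ afresh $n$ times and returns the average reward. It stores one counter and one sum. We refer to each call as a \emph{batch}.

\begin{fact}[\citealp{H63}]\label{fact:hoeffding}
Let $s=\Mean(i,n)$ and $u>0$. Conditionally on everything before the batch, each of the events $s\ge\mu_i+u$ and $s\le\mu_i-u$ has probability at most $e^{-2nu^2}$.
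\end{fact}

\section{DescendingThreshold with known $T$}\label{sec:simple}

\begin{theorem}\label{thm:simple}
If $T$ is known and the best arm is unique, Algorithm~\ref{alg:simple} uses $O(1)$ words and has regret
\[
\overline{\Psi}_T\lesssim\sum_{i:\Delta_i>0}\frac{1}{\Delta_i}\log\frac{2\Delta_i}{\Delta}\,\log T.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{DescendingThreshold}$(K,T)$}\label{alg:simple}
\begin{algorithmic}[1]
\State $\theta\gets1$, \ $L\gets\lceil\log T\rceil$
\Loop \Comment{one pass}
  \For{$i=1,\dots,K$}
    \State $g\gets1$
    \State \textbf{while} $\Mean(i,L/g^2)\ge\theta-3g$ \textbf{do} $g\gets g/2$
    \State $g_i\gets g$ \Comment{only the two smallest values are stored}
  \EndFor
  \State $\theta\gets\theta-(\text{second smallest of }g_1,\dots,g_K,\text{ counted with multiplicity})$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}
Each $g_i$ is a power of two in $[T^{-1/2},1]$, so $\theta$ has $O(\log T)$ bits and the space is $O(1)$ words.

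By Fact~\ref{fact:hoeffding}, a batch misses $\mu_i$ by more than $g$ with probability at most $2/T^2$. There are at most $T$ batches, so runs with such a miss contribute at most $2$ to the regret. Consider a run with no miss.

If the while loop continues at $g$, then $\theta-\mu_i\le4g$. If it exits at $g$, then $\theta-\mu_i>2g$. Hence every batch begun on arm $i$ has $g\ge(\theta-\mu_i)/8$, the first one because $\theta\le1$. On leaving the arm we therefore have
\begin{equation}\label{eq:key}
(\theta-\mu_i)/8\;\le\;g_i\;<\;(\theta-\mu_i)/2 .
\end{equation}

Let $x=\theta-\mu_*+\Delta$, which is the second smallest of the numbers $\theta-\mu_i$. In a completed pass, \eqref{eq:key} holds for every arm, so the second smallest $g_i$ lies in $[x/8,x/2]$. Thus
\begin{equation}\label{eq:shrink}
\text{a completed pass multiplies $x$ by a factor in $[1/2,\,7/8]$.}
\end{equation}
By \eqref{eq:key} for the best arm, a pass can be completed only if $\theta>\mu_*$, that is, only if $x>\Delta$. Initially $x\ge\Delta$, so \eqref{eq:shrink} shows that every pass begins with $x\ge\Delta/2$.

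Fix a suboptimal arm $i$. In every pass, $\theta-\mu_i=x+\Delta_i-\Delta\ge\max\{x,\Delta_i/2\}$. Batch sizes grow by a factor of $4$, so the number of pulls of arm $i$ in the pass is at most
\[
\frac43\cdot\frac{64L}{(\theta-\mu_i)^2}\;\lesssim\;\frac{L}{\max\{x,\Delta_i\}^2}.
\]
By \eqref{eq:shrink}, the passes with $x>\Delta_i$ contribute a geometric series with sum $O(L/\Delta_i^2)$. Also by \eqref{eq:shrink}, only $O(\log(2\Delta_i/\Delta))$ passes have $\Delta/2\le x\le\Delta_i$, and each contributes $O(L/\Delta_i^2)$. Multiplying by $\Delta_i$ and summing over $i$ proves the theorem.
\end{proof}

\section{Improved Algorithm for Arbitrary Instances}\label{sec:improved}

This section handles ties and removes the extra logarithm. A reader who wants only Theorem~\ref{thm:main} with a unique best arm can go directly to Section~\ref{sec:unknown}.

\begin{theorem}\label{thm:improved}
If $T$ is known, Algorithm~\ref{alg:improved} uses $O(1)$ words and on every instance has regret
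\[
\overline{\Psi}_T\lesssim\sum_{i:\Delta_i>0}\frac{\log T}{\Delta_i}.
\]
\end{theorem}

Let $q$ be the least positive integer with $2^{5q}\ge\log T$, and put $b=2^q$ and $L=b^5$. Then $\log T\le L\le32\log T$.

The algorithm holds an arm $h$ and a lower bound $\ell$ on its mean. Cheap \emph{tests} compare arms with $\ell$, and only an expensive \emph{certification} can raise $\ell$. Each round makes two passes. The first finds the arm that looks best, which is then certified. The second repairs $\ell$ in case that arm was merely lucky.

\begin{algorithm}[ht]
\caption{\textsc{TestAndCertify}$(K,T)$}\label{alg:improved}
\begin{algorithmic}[1]
\State $(h,\ell)\gets(1,0)$
\For{rounds $r=1,2,\dots$}
  \State $\epsilon\gets b^{-r}$, \ $(a,v)\gets(h,\ell)$
  \For{$i=1,\dots,K$} \Comment{first pass}
    \State $s\gets\Test(i)$; \ \textbf{if} $s>v$ \textbf{then} $(a,v)\gets(i,s)$
  \EndFor
  \State $\Certify(a)$
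  \For{$i=1,\dots,K$} \Comment{second pass}
    \State \textbf{if} $\Test(i)\ge\ell+4\epsilon$ \textbf{then} $\Certify(i)$
  \EndFor
\EndFor
\Statex
\Procedure{Test}{$i$}
  \For{$g=1,\frac12,\frac14,\dots,\epsilon$}
    \State $s\gets\Mean(i,4q/g^2)$; \ \textbf{if} $s<\ell-g$ \textbf{then break}
  \EndFor
  \State \Return $s$ \Comment{the \emph{score} of the test}
\EndProcedure
\Statex
\Procedure{Certify}{$i$}
  \State $m\gets\Mean(i,L/\epsilon^2)$; \ \textbf{if} $m-\epsilon>\ell$ \textbf{then} $(h,\ell)\gets(i,m-\epsilon)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We analyze the idealized run in which each value $m$ in \Certify{} is clipped to $[\mu_i-\epsilon,\mu_i+\epsilon]$. By Fact~\ref{fact:hoeffding}, clipping affects the first $T$ pulls with probability at most $2/T$, so it changes the regret by at most $2$. Tests still use fresh samples, and Fact~\ref{fact:hoeffding} still applies to them. In this run $\ell$ never decreases, and
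\begin{equation}\label{eq:inv}
\ell\le\mu_h\le\mu_*\ \text{ always},\qquad \ell\ge\mu_i-2\epsilon\ \text{ after }\Certify(i).
\end{equation}

Round $r$ makes at least $b^{2r}$ pulls. It therefore suffices to bound the regret of $R$ complete rounds, where $R$ is least with $b^{2R}\ge T$. Note that
\begin{equation}\label{eq:R}
qR+1\le\tfrac12\log T+q+1\le L .
\end{equation}
For a test batch $s$ of arm $i$ at accuracy $g$, Fact~\ref{fact:hoeffding} together with $e^{-8q}\le b^{-10}$ and $e^{-2y}\le y^{-2}$ gives, conditionally on the past and for every $u>0$,
\begin{equation}\label{eq:tail}
\Pr[s<\mu_i-g]\le b^{-10},\qquad \Pr[s>\mu_i+g]\le b^{-10},\qquad \Pr[s\ge\mu_i+u]\le(g/u)^4 .
\end{equation}

Fix a best arm $*$ and a round $r\le R$. Let $D_r$ be the value of $\mu_*-\ell$ at the start of the round. For each suboptimal arm $i$ put
\[
z_i=\Delta_i/\epsilon,\qquad p_i=\Pr[D_r>\Delta_i/2],
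\]
and let $\phi(z)=\min\{z^2,1/z\}$.

\begin{lemma}\label{lem:level}
Conditionally on the past, a test of arm $*$ scores below $\mu_*-\epsilon$ with probability at most $b^{-5}$. Moreover, $p_i\lesssim b^4z_i^{-4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, a test has at most $b^5$ batches. By \eqref{eq:tail}, with probability at least $1-b^{-5}$ each of them has $s\ge\mu_*-g\ge\ell-g$. The test then reaches $g=\epsilon$ and scores at least $\mu_*-\epsilon$.

When this happens in the second pass, either $\ell>\mu_*-5\epsilon$ already or arm $*$ is certified. In both cases $D_{r+1}\le5\epsilon$. Otherwise we still have $D_{r+1}\le D_r$. Hence
\[
\E D_{r+1}^4\le(5b^{-r})^4+b^{-5}\,\E D_r^4 .
\]
Since $D_1\le1$ and $b\ge2$, induction gives $\E D_r^4\le2(5b^{1-r})^4=2(5b\epsilon)^4$. Markov's inequality gives the bound on $p_i$.
\end{proof}

\begin{lemma}\label{lem:test}
The tests of a suboptimal arm $i$ in round $r$ have expected regret $\lesssim(q+L\phi(z_i))/\Delta_i$.
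\end{lemma}

\begin{proof}
Suppose $D_r\le\Delta_i/2$, so that $\ell\ge\mu_i+\Delta_i/2$ throughout the round. A batch with $g\le\Delta_i/8$ is drawn only if the preceding batch had $s\ge\ell-2g\ge\mu_i+\Delta_i/4$. By \eqref{eq:tail}, this has probability at most $(8g/\Delta_i)^4$. Summing over powers of two, the expected length of each of the two tests is at most
\[
\sum_{g>\Delta_i/8}\frac{4q}{g^2}+\sum_{g\le\Delta_i/8}\frac{4q}{g^2}\Big(\frac{8g}{\Delta_i}\Big)^4\;\lesssim\;\frac{q}{\Delta_i^2}.
\]
A test never takes more than $O(q/\epsilon^2)$ pulls, so the case $D_r>\Delta_i/2$ adds expected regret $O(qp_iz_i^2/\Delta_i)$. Lemma~\ref{lem:level} and $p_i\le1$ give $p_iz_i^2\lesssim b^4\phi(z_i)$. Finally, $qb^4\le L$.
\end{proof}

\begin{lemma}\label{lem:cert}
The certifications in round $r$ have expected regret $\lesssim\sum_{i:\Delta_i>0}L\phi(z_i)/\Delta_i$.
\end{lemma}

\begin{proof}
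Call a second-pass certification of arm $j$ \emph{lucky} if the score that triggered it exceeds $\mu_j+\epsilon$. If it is not lucky, then \eqref{eq:inv} gives $\mu_j\ge\ell+3\epsilon\ge\mu_k+\epsilon$ for every arm $k$ certified earlier in the round, including $a$. So at most $\Delta_a/\epsilon$ second-pass certifications are not lucky, and each is of an arm with gap at most $\Delta_a$. We charge them to $a$.

Let $A_i$ be the event that $a=i$ after the first pass, and $B_i$ the event that arm $i$ has a lucky certification. One certification of arm $i$ costs $Lz_i^2/\Delta_i$, so the expected cost of all certifications is at most
\[
\sum_{i:\Delta_i>0}\frac{Lz_i^2}{\Delta_i}\Big((1+z_i)\Pr[A_i]+\Pr[B_i]\Big).
\]
Terms with $z_i<2$ are $O(L\phi(z_i)/\Delta_i)$. It remains to show that both probabilities are $O(z_i^{-4})$ when $z_i\ge2$.

Let $w=\mu_i+\Delta_i/2=\mu_*-\Delta_i/2$. By \eqref{eq:tail}, the probability that one of the two tests of arm $i$ has a batch with $g=\epsilon$ and $s\ge w$ is $O(z_i^{-4})$. Suppose neither does. A score of at least $\ell$ always comes from the batch with $g=\epsilon$, so every such score of arm $i$ is below $w$.
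\begin{itemize}
\item On $A_i$, the final value $v$ is either such a score or the initial value $\ell\le\mu_h=\mu_i$. Thus $\ell\le v<w$ during the first pass. It follows that $D_r>\Delta_i/2$ and that arm $*$ scored below $w\le\mu_*-\epsilon$. By Lemma~\ref{lem:level}, the probability that both occur is at most $p_ib^{-5}$.
\item On $B_i$, the triggering score lies in $[\ell,w)$, so again $D_r>\Delta_i/2$. In addition, the last batch of that test exceeded $\mu_i+\epsilon$. By \eqref{eq:tail}, the probability that both occur is at most $p_ib^{-10}$.
\end{itemize}
Both bounds are $O(z_i^{-4})$, because $p_i\lesssim b^4z_i^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improved}]
The algorithm has a constant number of variables. Batch sizes and $1/\epsilon$ are at most polynomial in $T$. Each stored estimate is $0$ or a batch average, possibly minus one value of $\epsilon$. So the space is $O(1)$ words.

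Since $b\ge2$, the sum $\sum_r\phi(\Delta_ib^r)$ splits into two geometric series and is $O(1)$. Lemmas~\ref{lem:test} and~\ref{lem:cert} and inequality \eqref{eq:R} now give
\[
\overline{\Psi}_T\lesssim\sum_{i:\Delta_i>0}\frac{qR+L}{\Delta_i}\lesssim\sum_{i:\Delta_i>0}\frac{\log T}{\Delta_i}.\qedhere
\]
\end{proof}

\section{Unknown Horizon $T$}\label{sec:unknown}

We use the restarts of \citet{AO10}, as do \citet{LPSY18}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:opt}]
Theorems~\ref{thm:simple} and~\ref{thm:improved} each bound the regret by $H\log T$, where $H$ does not depend on $T$. For $k=0,1,2,\dots$, run the corresponding algorithm from scratch with horizon $T_k=2^{2^k}$. Every run begun by time $T$ has $T_k\le T^2$, so the space remains $O(1)$ words. Cutting a run short cannot increase its regret. The total regret is therefore at most
\[
H\sum_{k:\,2^k\le2\log T}2^k\le4H\log T .
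\]
With Algorithm~\ref{alg:simple}, this proves Theorem~\ref{thm:main} for a unique best arm. With Algorithm~\ref{alg:improved}, it proves Theorem~\ref{thm:opt}. Since $\log(2\Delta_i/\Delta)\ge1$, Theorem~\ref{thm:main} follows for every instance.
\end{proof}

\section{Conclusion}

A threshold that descends toward the second best mean ends up trapping the player on the best arm. This observation alone gives the bound of \citet{LPSY18} on the instances their proof covers. The extra logarithm in that bound comes from rejecting the same arm with high confidence in every pass. Rejecting with low confidence in fewer passes removes it, even with ties, and attains the UCB bound in constant space.

\end{document}
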